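\documentclass[11pt,letterpaper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Live}{\mathsf{Live}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\EP}{Erd\H{o}s--P\'osa}

\title{A short proof of the induced \EP{} property\\ for long holes and long thetas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald, and Rz\k{a}\.zewski proved that a graph without $k$ pairwise anti-adjacent induced cycles of length at least $t$ has $\Oh(tk\log k)$ vertices whose closed neighborhoods meet all such cycles. They proved the same for $t$-long three-path configurations and for induced minor models of the theta $\Theta_t$. For cycles and three-path configurations they also gave $n^{\Oh(t)}$-time algorithms.

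We give one short, self-contained proof of all three theorems, with the same bounds and running times. It applies to any family of connected sets such that every induced minor model of $\Theta_t$ contains a member of the family. The main step is to find a shortest path that is hard to separate from the family, and to grow an ear decomposition from two pieces of that path.
\end{abstract}

\section{Introduction}

A class of objects has the \emph{\EP{} property} if a large packing is the only obstruction to hitting all objects with few vertices. The name comes from the theorem of Erd\H{o}s and P\'osa~\cite{EP} that a graph without $k$ disjoint cycles has $\Oh(k\log k)$ vertices meeting every cycle. Robertson and Seymour~\cite{RS} extended the property to minor models of any planar graph. Induced objects behave less well: Kim and Kwon~\cite{KK} showed that the property holds for induced cycles of length at least~$4$ and fails for those of length at least~$5$.

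The \emph{induced} \EP{} property changes both sides of the duality. The packed objects must be pairwise \emph{anti-adjacent}, that is, disjoint and joined by no edge, and the hitting set is the closed neighborhood $N[X]$ of a small set $X$. Ahn, Gollin, Huynh, and Kwon~\cite{AGHK} established this property for long cycles that need not be induced. Czy\.zewska, Masa\v{r}\'ik, Pilipczuk, Reinald, and Rz\k{a}\.zewski~\cite{CMPRR} then proved it for long induced cycles and long thetas. Their theorems are the subject of this paper.

Several related results have appeared since. Chudnovsky, Reinald, and Thomass\'e~\cite{CRT} proved the induced property for ordinary minor models of any planar graph. Far-apart packings were treated by Chudnovsky et al.~\cite{CDJ} for long cycles, and by Albrechtsen, Bonamy, Bourneuf, and Davies~\cite{ABBD} for long induced cycles, with balls of larger radius in place of neighborhoods. These results do not contain the theorems below, and we know of no proof of them other than the one in~\cite{CMPRR}.

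\paragraph{Long holes, long three-path configurations, and long thetas.}
Throughout, $G$ is an $n$-vertex graph and $t$ is a positive integer. Constants in the $\Oh$-notation are absolute, and we read $k\log k$ as $k\log_2(2k)$, with value $0$ for $k=0$.

The graph $\Theta_t$ consists of two vertices joined by three internally disjoint paths with $t$ internal vertices each. A \emph{$t$-long three-path configuration} (3PC), or a $\Xi_{\geq t}$, is an induced subgraph made of three paths with at least $t$ internal vertices each, such that their first vertices coincide or form a triangle, their last vertices coincide or form a triangle, and there are no further common vertices or edges. A graph is an \emph{induced minor} of $G$ if it arises from $G$ by vertex deletions and edge contractions. We write $k\Theta_t$ for the disjoint union of $k$ copies of $\Theta_t$.

\begin{theorem}[\cite{CMPRR}]\label{thm:holes}
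In time $n^{\Oh(t)}$ one can find, for some $k\geq0$, a family of $k$ pairwise anti-adjacent induced cycles of length at least $t$ and a set $X$ of size $\Oh(tk\log k)$ such that $N[X]$ meets every induced cycle of length at least $t$.
\end{theorem}

\begin{theorem}[\cite{CMPRR}]\label{thm:3pc}
In time $n^{\Oh(t)}$ one can find, for some $k\geq0$, a family of $k$ pairwise anti-adjacent $\Xi_{\geq t}$s and a set $X$ of size $\Oh(tk\log k)$ such that $N[X]$ meets every $\Xi_{\geq t}$.
\end{theorem}

\begin{theorem}[\cite{CMPRR}]\label{thm:thetas}
Let $k$ be largest such that $k\Theta_t$ is an induced minor of $G$. Then there is a set $X$ of size $\Oh(tk\log k)$ such that $\Theta_t$ is not an induced minor of $G-N[X]$.
\end{theorem}

\paragraph{A common generalization.}
Our proof uses only one feature of these three kinds of objects. A \emph{$t$-theta} in $G$ is a vertex set with a partition into nonempty sets $A,L_1,L_2,L_3,B$ such that
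\begin{itemize}
\item $A$ and $B$ are connected and anti-adjacent;
\item $L_1,L_2,L_3$ are pairwise anti-adjacent induced paths on $t$ vertices each; and
\item on each $L_i$, exactly the first vertex has a neighbor in $A$, and exactly the last has a neighbor in $B$.
\end{itemize}
Contracting $A$ and $B$ turns a $t$-theta into $\Theta_t$.

\begin{theorem}\label{thm:main}
Let some nonempty connected subsets of $V(G)$ be called \emph{objects}, and suppose that every $t$-theta in $G$ contains an object. Then, for some $k\geq0$, there are $k$ pairwise anti-adjacent objects and a set $X$ of size $\Oh(tk\log k)$ such that $N[X]$ meets every object.

They can be found in time $n^{\Oh(t)}$, given an oracle that, for $U\subseteq V(G)$, returns an object contained in $U$ or reports that there is none.
\end{theorem}

Theorems~\ref{thm:holes}--\ref{thm:thetas} follow by choosing the objects. So do the dominated balanced separators of~\cite{CMPRR} and an improved algorithmic bound for even cycles (Corollaries~\ref{cor:dbs} and~\ref{cor:even}).

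\paragraph{The approach and its sources.}
The proof in~\cite{CMPRR} starts from a 3PC and adds shortest ears to it. Whenever the ears run out too early, the recursion makes no progress. Avoiding this takes a special initial model, built by sliding a window along a path and a case analysis of further ears. The theorem on $\Theta_t$ is deduced afterwards by a separate argument, which uses a Gy\'arf\'as path and a measure of how hard a set is to separate from the large part of the graph.

We use the measure first. It gives a shortest path of large measure, and we start adding ears from two far-apart pieces of this path, each still of large measure. The pieces cannot be separated cheaply, so the ears cannot run out early. This removes the initial model and its case analysis. The ears never have to start from an object, so all three theorems are proved at once. Finally, the unguarded parts of our structure are simply far-apart shortest paths, and one inequality shows that adding an ear keeps them so.

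Several ingredients are borrowed. Counting branch vertices in a maximal subcubic subgraph goes back to Simonovits~\cite{Sim}. Shortest ears with guarded branch vertices come from~\cite{AGHK} and~\cite[Section~2]{CMPRR}. The measure, and the three-legged construction in the proof of Lemma~\ref{lem:heavy}, are adapted from~\cite[Section~7]{CMPRR}, which builds on the argument of Gy\'arf\'as~\cite{Gya}. Lemma~\ref{lem:cubic} is a form of the theta-packing statement that~\cite{CMPRR} derives from a theorem of Chatzidimitriou, Raymond, Sau, and Thilikos~\cite{CRST}. We prove it directly by ball growing in the style of Awerbuch~\cite{Awe}; see~\cite{FJTW} for related results on small minors. The facts on tripods and on detection in Section~\ref{sec:apps} are standard or appear in~\cite{CMPRR}. We prove everything needed for Theorems~\ref{thm:holes}--\ref{thm:main}.

\paragraph{Outline.}
Section~\ref{sec:prelims} fixes notation and packs thetas in subcubic graphs. Section~\ref{sec:frames} adds ears to two far-apart shortest paths, and Section~\ref{sec:heavy} finds a shortest path of large measure. We combine the two in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}, and derive the other results in Section~\ref{sec:apps}.

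\section{Preliminaries}\label{sec:prelims}

\paragraph{Notation.}
Graphs are finite and simple, and logarithms are binary. We often identify a subgraph with its vertex set, and we write $N(X)=N[X]\setminus X$. Two sets \emph{touch} if they are not anti-adjacent. The length of a path is its number of edges. A \emph{geodesic} is a shortest path between its two ends. A \emph{theta} is a graph formed by three internally disjoint paths between two distinct vertices.

\paragraph{Packing thetas in subcubic graphs.}
A graph that is almost cubic has many disjoint thetas.

\begin{lemma}\label{lem:cubic}
Let $H$ be a graph with $s\geq2$ vertices, maximum degree at most $3$, and at least $\frac32s-4$ edges. In polynomial time one can find $r\geq0$ disjoint theta subgraphs of $H$ such that $s=\Oh((r+1)\log(r+2))$.
\end{lemma}

\begin{proof}
Repeat the following until no vertex remains. Pick a vertex, and let $Z$ be the smallest ball around it, in the current graph, such that at most $|Z|/12$ edges leave $Z$. Every smaller ball $Z'$ has more than $|Z'|/36$ neighbors, so the radius $\rho$ of $Z$ satisfies $(37/36)^\rho\leq s$. Hence $\rho\leq26\log s$. Take a breadth-first search tree of $Z$. Each of its fundamental cycles has at most $2\rho+1$ vertices.

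If two fundamental cycles share a vertex, then they share an edge, as degrees are at most~$3$. Their intersection is a path of the tree, so their union is a theta on at most $4\rho+2$ vertices. Record this theta and delete its vertices. Otherwise there are at most $|Z|/3$ fundamental cycles, so at most $(1+\frac13+\frac1{12})|Z|=\frac{17}{12}|Z|$ edges have an end in $Z$. In this case delete $Z$.

If $r$ thetas are recorded, counting the deleted edges gives
\[
\tfrac32s-4\leq\tfrac{17}{12}s+3r(104\log s+2).
\]
Thus $s/\log s=\Oh(r+1)$, which implies the claim.
\end{proof}

\section{Frames}\label{sec:frames}

In this section we separate two far-apart geodesics by deleting neighborhoods, and pay for the deletion with anti-adjacent $t$-thetas. Objects play no role here. Put $\ell=t+4$.

\subsection{Definition and ear addition}

Let $F$ be a subgraph of $G$, not necessarily induced, that is a subdivision of a simple graph $H$ with four vertices of degree $1$ and all other vertices of degree $3$. The vertices of $H$ are the \emph{nodes} of $F$, and the paths replacing the edges of $H$ are its \emph{threads}. A \emph{chord} is an edge of $G[V(F)]$ that is not in $F$.

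Let $R$ be the set of vertices within distance $\ell$ of a node in $F$. The components of $F-R$ are the \emph{segments}. So a segment is the middle part of a thread, and each thread contains at most one segment. Let $G^*$ be the subgraph of $G$ induced by the segments together with $V(G)\setminus N[R]$.

\begin{definition}[frame]
The graph $F$ is a \emph{frame} if
\begin{enumerate}[label=(F\arabic*)]
\item every thread has length more than $\ell$;
\item for every chord there is a node within distance $2$, in $F$, of both its ends; and
\item the segments are geodesics of $G^*$, pairwise at distance more than $\ell$ in $G^*$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ear}
Let $F$ be a frame, and let $P$ be shortest among all paths of $G^*$ that join two distinct segments. Then $F\cup P$ is a frame.
\end{lemma}

\begin{proof}
Let $P=p_0\dots p_m$, with $p_0$ on a segment $S$ and $p_m$ on a segment $S'$. By (F3), $m>\ell$. Every segment $T$ differs from $S$ or from $S'$, so the minimality of $P$ gives
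\begin{equation}\label{eq:far}
\dist_{G^*}(p_i,T)\geq\min(i,m-i)\qquad\text{for all }0\leq i\leq m.
\end{equation}
In particular, the interior of $P$ avoids the segments. It therefore lies outside $N[R]$ and is disjoint from $F$. Adding $P$ subdivides two distinct edges of $H$ and joins the two new nodes $p_0,p_m$, so $H$ stays simple and has the required degrees. Condition (F1) is preserved because $m>\ell$ and $p_0,p_m\notin R$.

For (F2), note that $P$ is induced. By~\eqref{eq:far}, its only internal vertices with neighbors in $F$ are $p_1$ and $p_{m-1}$. A neighbor of $p_1$ in $F$ lies on a segment and is within distance $2$ of $p_0$ in $G^*$. By (F3), it lies on $S$, within distance $2$ of $p_0$ along $S$. The same argument applies to $p_{m-1}$.

For (F3), note that $R$ only grows and $P$ lies in $G^*$, so the new $G^*$ is an induced subgraph of the old one. Every new segment is a subpath of an old segment or of $P$, and hence is a geodesic. Pieces of distinct old segments stay far apart. Two pieces of $S$ have $2\ell+1$ vertices of the geodesic $S$ between them, and likewise for $S'$. The segment on $P$, if there is one, consists of the vertices $p_i$ with $\min(i,m-i)>\ell$. By~\eqref{eq:far}, it is at distance more than $\ell$ from every old segment.
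\end{proof}

\subsection{Long thetas in a maximal frame}

\begin{lemma}\label{lem:frame}
There is an absolute integer constant $\alpha\geq1$ with the following property. Let $Q_1,Q_2$ be geodesics of $G$, each of length more than $t+4$, at distance more than $t+4$ from each other. In polynomial time one can find $r\geq0$ pairwise anti-adjacent $t$-thetas and a set $R$ with
\[
|R|\leq\alpha t(r+1)\log(r+2)
\]
such that no component of $G-N[R]$ touches two of these $t$-thetas, or touches both $Q_1$ and $Q_2$.
\end{lemma}

\begin{proof}
The graph $Q_1\cup Q_2$ is a frame. Enlarge it using Lemma~\ref{lem:ear} until no path of $G^*$ joins two distinct segments, and let $F,H,R$ refer to the final frame. A component of $G-N[R]$ is connected in $G^*$ and does not touch $R$, so it touches at most one thread. In particular, it does not touch both $Q_1$ and $Q_2$.

The graph $H$ has $\frac32|V(H)|-4$ edges. Apply Lemma~\ref{lem:cubic} to it, and let $T_1,\dots,T_r$ be the subdivisions in $F$ of the resulting thetas. Then
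\[
|R|\leq(3\ell+1)|V(H)|=\Oh\bigl(t(r+1)\log(r+2)\bigr).
\]
The $T_j$ are disjoint unions of threads, so no component of $G-N[R]$ touches two of them. By (F1) they are pairwise at distance more than $\ell$ in $F$, while by (F2) the ends of a chord are at distance at most $4$ in $F$. Hence they are pairwise anti-adjacent in $G$.

It remains to see that $V(T_j)$ is a $t$-theta. Let $a$ be a vertex of degree $3$ in $T_j$, and let $A$ be the ball of radius $2$ around $a$ in $F$. Let $L_1,L_2,L_3$ consist of the next $t$ vertices on the three threads leaving $a$. Let $B$ be the rest of $T_j$, which is connected. Threads have length at least $t+5$, so every vertex of $L_i$ is at distance at least $3$ in $F$ from all nodes. By (F2), no chord has an end in $L_i$, and a chord with one end in $A$ has both ends in $A$. So this partition is as required.
\end{proof}

\section{A geodesic of large measure}\label{sec:heavy}

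In this section and the next, $G$, $t$, and the objects are as in Theorem~\ref{thm:main}.

\subsection{The measure}

For $X\subseteq V(G)$, let $\Live(X)$ be the union of the components of $G-N[X]$ that contain an object. This set can only shrink when $X$ grows. The \emph{measure} of $U\subseteq V(G)$ is
\[
\mu(U)=\min\{|X| : U\text{ does not touch }\Live(X)\}.
\]

\begin{definition}[robust graph]
The graph $G$ is \emph{$K$-robust} if it contains an object, every object has measure more than $K$, and $\Live(X)$ has at most one component whenever $|X|\leq K$.
\end{definition}

\begin{lemma}\label{lem:mu}
Let $U,W\subseteq V(G)$.
\begin{enumerate}[label=(\alph*)]
\item $\mu(U)\leq|U|$ and $\mu(U)\leq\mu(U\cup W)\leq\mu(U)+\mu(W)$.
\item If $\mu(U)>\mu(W)$, then $U$ touches $\Live(W)$.
\end{enumerate}
If $G$ is $K$-robust and $\mu(W)\leq K$, then also:
\begin{enumerate}[label=(\alph*),start=3]
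\item $\Live(W)$ has exactly one component.
\item If $U\subseteq W$ and $W$ touches $\Live(U)$, then some vertex of $\Live(U)\cap N(W)$ has a neighbor in $\Live(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $U$ does not touch $\Live(U)$, and because $\Live(X\cup X')\subseteq\Live(X)\cap\Live(X')$.

Let $X$ attain the minimum in the definition of $\mu(W)$. Each component of $\Live(X)$ contains an object and avoids $N[W]$, so $\Live(X)\subseteq\Live(W)$. This gives (b). Under the assumptions of (c), the set $\Live(X)$ touches every object, so it is nonempty and connected. Every component of $\Live(W)$ contains an object and hence touches $\Live(X)$. This gives (c).

For (d), part (c) shows that $\Live(W)$ is a nonempty subset of the connected set $\Live(U)$. It is a proper subset, since $W$ touches only the latter. So some vertex of $\Live(U)\setminus\Live(W)$ has a neighbor in $\Live(W)$, and any such vertex lies in $N(W)$.
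\end{proof}

By (a), adding one vertex to a set raises its measure by at most one. So a path $P$ has a prefix and a suffix of measure $j$ for every integer $1\leq j\leq\mu(P)$.

\paragraph{Gy\'arf\'as paths.}
Let $G$ be $K$-robust, and let $v_0$ have a neighbor in $\Live(U)$. We grow a path $v_0v_1\dots$, writing $U_i=U\cup\{v_0,\dots,v_{i-1}\}$ and maintaining that $v_i$ has a neighbor in $\Live(U_i)$. As long as $\mu(U_{i+1})\leq K$, part (d) applied to $U_i\subseteq U_{i+1}$ gives a vertex $v_{i+1}\in\Live(U_i)\cap N(U_{i+1})$ with a neighbor in $\Live(U_{i+1})$. This vertex is adjacent to $v_i$ and anti-adjacent to $U_i$. So the path is induced, and $v_1,v_2,\dots$ are anti-adjacent to $U$. We call it a \emph{Gy\'arf\'as path from $v_0$ avoiding $U$}.

\subsection{Finding the geodesic}

We build a $t$-theta out of $\Oh(t)$ vertices and two geodesics. Since it contains an object, one of the geodesics must have large measure.

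\begin{lemma}\label{lem:heavy}
Let $G$ be $K$-robust, where $K\geq9t+12$. Then there are a set $Y$ with $|Y|\leq3t+3$ and a geodesic $S$ of $G-N[Y]$ with $\mu(S)>(K-3t-6)/2$.
\end{lemma}

\begin{proof}
Put $m=4t+5$. An object is connected and has more than $K$ vertices, so each of its vertices has a neighbor in $\Live(\emptyset)$. From such a vertex, grow a Gy\'arf\'as path $P$ avoiding $\emptyset$ until $\mu(P)=2m+1$. This moment is reached because $G$ is finite and $2m+1\leq K$. Let $P_1$ be a prefix and $P_2$ a suffix of $P$, both of measure $m$.

Since $\mu(P_1\cup P_2)<\mu(P)$, Lemma~\ref{lem:mu}(b) and (d) give a vertex $v\in N(P)$ that has no neighbor in $P_1\cup P_2$ and has a neighbor in $\Live(P)$. Let $a$ and $b$ be the first and last neighbors of $v$ on $P$, possibly equal, and put $A=\{a,b,v\}$. We choose three paths $L_1,L_2,L_3$, each directed away from $A$, and a next vertex $x_i$ for each.
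\begin{itemize}
\item $L_1$ consists of the $t$ vertices preceding $a$ on $P$, and $x_1$ is the vertex before them.
\item $L_2$ consists of the $t$ vertices following $b$ on $P$, and $x_2$ is the vertex after them.
\item $L_3=v_1\dots v_t$ and $x_3=v_{t+1}$, where $vv_1\dots v_{t+1}$ is a Gy\'arf\'as path from $v$ avoiding $P$.
\end{itemize}
The first two exist because $|P_1|,|P_2|\geq m$. The third exists because $\mu(P)+t+1=9t+12\leq K$. Put $Y=A\cup L_1\cup L_2\cup L_3$. The paths $L_i$ are pairwise anti-adjacent, and exactly the first vertex of each has a neighbor in $A$. The only neighbor of $x_i$ in $Y$ is the last vertex of $L_i$.

We claim that each $x_i$ has a neighbor $y_i\in\Live(Y)$. For $x_3$ this holds because it has a neighbor in $\Live(P\cup\{v\}\cup L_3)\subseteq\Live(Y)$. For $x_1$, let $P'$ be the part of $P$ strictly before $x_1$. It contains all but at most $t+1$ vertices of $P_1$, so
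\[
\mu(P')\geq m-t-1=3t+4>|Y|.
\]
Thus $P'$ touches $\Live(Y)$. As $P'$ is connected and avoids $N[Y]$, it lies in $\Live(Y)$, and we take its last vertex as $y_1$. The case of $x_2$ is symmetric.

The set $\Live(Y)$ is connected, so there are geodesics $S_1,S_2$ of $G-N[Y]$ from $y_3$ to $y_1$ and $y_2$, respectively. With $B=\{x_1,x_2,x_3\}\cup S_1\cup S_2$, the sets $A,L_1,L_2,L_3,B$ form a $t$-theta. It contains an object, so
\[
K<\mu(Y\cup B)\leq3t+6+\mu(S_1)+\mu(S_2).
\]
Hence one of $S_1,S_2$ can be taken as $S$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The next lemma is one step of the recursion. It either sets aside some objects or splits the graph.

\begin{lemma}\label{lem:split}
There is an absolute constant $c$ such that the following holds. If $G$ contains an object, then there are a set $X$ and $q\geq0$ pairwise anti-adjacent objects, none touching $\Live(X)$, such that the number $p$ of components of $\Live(X)$ satisfies
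\[
p+2q\geq2\qquad\text{and}\qquad|X|\leq ct(p+q)\log\bigl(2(p+q)\bigr).
\]
\end{lemma}

\begin{proof}
Put $h=(4\alpha+7)t$ and $K=6h$, with $\alpha$ from Lemma~\ref{lem:frame}. Suppose first that $G$ is not $K$-robust. Then for some $X$ of size at most $K=\Oh(t)$, either $\Live(X)$ has at least two components, or some object does not touch $\Live(X)$. We are done with $q=0$ or $q=1$, respectively.

So let $G$ be $K$-robust, and take $Y$ and $S$ from Lemma~\ref{lem:heavy}. As $h\geq11t$, we have
\[
\mu(S)>3h-(3t+6)/2\geq2h+t+4.
\]
Let $Q_1$ be a prefix and $Q_2$ a suffix of $S$, both of measure $h$. Each has at least $h\geq t+6$ vertices. By Lemma~\ref{lem:mu}(a), more than $t+4$ vertices of $S$ lie outside $Q_1\cup Q_2$. So Lemma~\ref{lem:frame} applies to $Q_1,Q_2$ in the graph $G-N[Y]$. It gives a set $R$ and $r$ pairwise anti-adjacent $t$-thetas. Put $X=Y\cup R$.

If $r\leq1$, then $|X|\leq3t+3+4\alpha t<h$. Then $\Live(X)$ is a single component of $G-N[X]$, and it touches both $Q_1$ and $Q_2$ because they have measure $h$. This contradicts Lemma~\ref{lem:frame}. Hence $r\geq2$.

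Choose an object in each of the $r$ $t$-thetas, and keep the $q$ objects that do not touch $\Live(X)$. Each of the $p$ components of $\Live(X)$ touches at most one chosen object, so $p+q\geq r\geq2$. Since $|X|=\Oh(tr\log r)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If there is no object, take $k=0$ and $X=\emptyset$. Otherwise we prove the statement with $k\geq1$ and
\[
|X|\leq ct(3k-2)\log(2k),
\]
by induction on $|V(G)|$. Apply Lemma~\ref{lem:split} to get a set $X_0$, a family of $q$ objects, and the components $D_1,\dots,D_p$ of $\Live(X_0)$. Since $p+2q\geq2$, each $D_i$ is a proper subset of $V(G)$. Induction applied to $G[D_i]$, with the objects contained in $D_i$, gives $k_i\geq1$ objects and a set $X_i$.

Together we have $k=q+\sum_ik_i\geq p+q$ pairwise anti-adjacent objects. Put $X=X_0\cup X_1\cup\dots\cup X_p$. An object that avoids $N[X_0]$ lies in some $D_i$, so $N[X]$ meets every object. Moreover,
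\[
|X|\leq ct\log(2k)\Bigl(p+q+\sum_{i=1}^p(3k_i-2)\Bigr)=ct\log(2k)\,(3k-p-2q)\leq ct(3k-2)\log(2k).
\]

For the running time, note that $\Live(X)$ can be computed for any $X$ with at most $n$ oracle calls. One more call, on $V(G)\setminus N[\Live(X)]$, finds an object that does not touch it, if there is one. By listing all sets $X$ of size at most $K=\Oh(t)$, we can therefore test $K$-robustness, obtain a witness if it fails, and evaluate $\min(\mu(U),K+1)$ for any $U$, all in time $n^{\Oh(t)}$. The constructions above compare measures only with numbers at most $K$, and their other steps take polynomial time. The recursive calls are made on a laminar family of distinct nonempty vertex sets, so there are at most $2n$ of them.
\end{proof}

\section{Long holes, long 3PCs, and long thetas}\label{sec:apps}

It remains to check the hypothesis of Theorem~\ref{thm:main} and to supply the oracles. We describe each oracle for $G$ itself; a query $U$ is answered by running it on $G[U]$.

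\subsection{Tripods}

A \emph{tripod} is an induced subgraph made of three paths, possibly of length zero, whose first vertices coincide or form a triangle, with no further common vertices or edges. The last vertices of the paths are its \emph{ends}.

\begin{lemma}\label{lem:tripod}
Any three vertices $x_1,x_2,x_3$ of a connected graph, not necessarily distinct, are the ends of a tripod, which can be found in polynomial time.
\end{lemma}

\begin{proof}
Choose $z$ minimizing $\sigma(z)=\sum_i\dist(z,x_i)$, and geodesics $P_i$ from $z$ to $x_i$. Let $u$ and $w$ lie on two different paths $P_i$, at distances $a\geq b\geq1$ from $z$, respectively. Then
\[
\sigma(w)\leq\sigma(z)+(\dist(u,w)-a)-b+b,
\]
so $\dist(u,w)\geq a$. Hence the paths meet only in $z$, and any additional edge between them joins two neighbors of $z$. Two additional edges would have a common end $w$ with $\sigma(w)<\sigma(z)$. So there is at most one. If there is none, take $P_1,P_2,P_3$. If it joins, say, $P_1$ and $P_2$, take $P_1-z$, $P_2-z$, and $P_3$.
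\end{proof}

\begin{lemma}\label{lem:xi}
Every $(t+2)$-theta contains a $\Xi_{\geq t}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:tripod} to the first vertices of $L_1,L_2,L_3$, in the graph induced by them and $A$. Do the same for the last vertices and $B$. The two tripods are anti-adjacent, and together with the interiors of the $L_i$ they form a $\Xi_{\geq t}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:holes}--\ref{thm:thetas}}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
We may assume $t\geq3$. Let the objects be the induced cycles of length at least $t$. Any two paths of a $\Xi_{\geq t}$ induce such a cycle, so by Lemma~\ref{lem:xi} we can apply Theorem~\ref{thm:main} with parameter $t+2$.

The oracle looks for an induced cycle of length exactly $t$ by brute force. A longer one contains an induced path $x_1\dots x_t$ whose ends are connected in $G-(N[\{x_2,\dots,x_{t-1}\}]\setminus\{x_1,x_t\})$. Conversely, for any induced path with this property, a shortest such connection completes it to an object. There are at most $n^t$ paths to try.
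\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3pc}]
Let the objects be the $\Xi_{\geq t}$s. By Lemma~\ref{lem:xi} we can apply Theorem~\ref{thm:main} with parameter $t+2$.

The oracle tries all tripods $Y$ whose three paths have length $t$, say with ends $y_1,y_2,y_3$, and all vertices $x_1,x_2,x_3\notin Y$, not necessarily distinct. It tests whether
\begin{itemize}
\item the edges between $Y$ and $\{x_1,x_2,x_3\}$ are exactly $y_1x_1,y_2x_2,y_3x_3$; and
\item $x_1,x_2,x_3$ lie in one component $D$ of $G-(N[Y]\setminus\{x_1,x_2,x_3\})$.
\end{itemize}
The first $t+2$ vertices of the three paths of any $\Xi_{\geq t}$ give a choice that passes. Conversely, if a choice passes, then $Y$ and a tripod in $D$ with ends $x_1,x_2,x_3$ form a $\Xi_{\geq t}$. There are $n^{\Oh(t)}$ choices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thetas}]
Let the objects be the connected sets $U$ such that $\Theta_t$ is an induced minor of $G[U]$. Every $t$-theta is an object. Theorem~\ref{thm:main} gives $k'$ pairwise anti-adjacent objects and a set $X$ of size $\Oh(tk'\log k')$. The objects show that $k'\leq k$. As $\Theta_t$ is connected and $G-N[X]$ contains no object, $\Theta_t$ is not an induced minor of $G-N[X]$.
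\end{proof}

\subsection{Two further consequences}

The objects need not be closed under isomorphism. This gives the separator theorem of~\cite{CMPRR} directly.

\begin{corollary}[\cite{CMPRR}]\label{cor:dbs}
Given $k\geq1$ and nonnegative weights on $V(G)$, one can find in time $n^{\Oh(t)}$ either $k$ pairwise anti-adjacent $\Xi_{\geq t}$s, or a set $X$ of size $\Oh(tk\log k)$ such that every component of $G-N[X]$ has at most half of the total weight.
\end{corollary}

\begin{proof}
Let the objects be the $\Xi_{\geq t}$s and the connected sets with more than half of the total weight. The oracle checks the weights of the components and then looks for a $\Xi_{\geq t}$. A packing contains at most one object of the second kind. So if Theorem~\ref{thm:main} returns more than $k$ objects, we have the first outcome, and otherwise the second.
\end{proof}

Ahn, Jaffke, Kwon, de Lima, and Park~\cite{AJKLP} gave a polynomial-time algorithm for induced packings of even cycles with the bound $\Oh(k^2\log k)$. They expected that it could be improved to $\Oh(k\log k)$, and noted that the strategy of~\cite{CMPRR} appears to give this bound non-algorithmically.

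\begin{corollary}\label{cor:even}
In polynomial time one can find, for some $k\geq0$, a family of $k$ pairwise anti-adjacent even cycles, not necessarily induced, and a set $X$ of size $\Oh(k\log k)$ such that $N[X]$ meets every even cycle.
\end{corollary}

\begin{proof}
Let the objects be the vertex sets of even cycles. A $1$-theta has the subcubic graph $\Theta_1$ as a minor, so it has a theta subgraph. Two paths of this theta have the same parity and form an even cycle. For the oracle, a shortest even cycle can be found in polynomial time~\cite{YZ}.
\end{proof}

\section{Conclusion and further work}

Two questions raised in~\cite{CMPRR} are not settled by our proof. The first is whether $\Oh(tk\log k)$ can be lowered to $\Oh(tk+k\log k)$, which would match the lower bound noted there. In our argument the product arises only in Lemma~\ref{lem:frame}, where each of the $\Oh(r\log r)$ nodes adds $\Oh(t)$ vertices to $R$.

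The second is whether the induced \EP{} property holds for long thetas with more than three paths. To follow the same route, one would need a version of Lemma~\ref{lem:heavy} with more than three paths $L_i$, and a way to pack the larger thetas in the graph $H$ underlying a frame.

\end{document}
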